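\documentclass{amsart}
\usepackage{amssymb,geometry}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cM}{\mathcal M}\newcommand{\Lp}{\mathcal L_p}
\newcommand{\hf}{{\mathbf f}}\newcommand{\hg}{{\mathbf g}}\newcommand{\fd}{\mathfrak d}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\abs}{|\cdot|}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

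\title[Three-variable $p$-adic $L$-functions for $\GL(2)\times\GL(3)$]{On three-variable $p$-adic $L$-functions for $\GL(2)\times\GL(3)$ via modular symbols and pullbacks of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\hf$ and $\hg$ be Hida families of arbitrary tame levels and characters, with $\hg$ not of CM type. We construct a $p$-adic $L$-function for $\hf\otimes\Ad(\hg)$ in the two weight variables and the cyclotomic variable. It interpolates every balanced critical value, with the expected Euler factors and explicit periods, and its poles are bounded by the congruence ideal of $\hg$. No sign condition or residual hypothesis is needed. We deduce a three-variable factorisation of the balanced triple product $p$-adic $L$-function.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

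The theory of $p$-adic $L$-functions for $\GL(2)\times\GL(3)$ goes back to Schmidt \cite{Sc}, who used modular symbols to interpolate the cyclotomic twists of a fixed Rankin--Selberg product. For fixed nearly ordinary representations, the interpolation formula was completed by Januszewski \cite{Ja} and Liu--Sun \cite{LS}. Januszewski also treats Hida families, for $p\geq5$ and irreducible residual representations. His formula in families holds at sufficiently ramified points, with periods chosen one point at a time.

When the representation of $\GL(3)$ is the adjoint lift of a newform $g$, there is an explicit period, namely $\langle g,g\rangle^2$. Casazza and de Vera-Piquero \cite{CdVP} interpolate the central values of $L(f\otimes\Ad(g),s)$ with this period. Their function is meromorphic in one variable. It covers the weights $(2r,r+1)$ with $r$ odd, for two families of the same odd squarefree tame level and trivial character.

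They ask for a three-variable function that is free of sign assumptions. They also point to a candidate: the triple product $p$-adic $L$-function of Hsieh--Yamana \cite{HY}, divided by the Mazur--Kitagawa function of $\hf$. This quotient is only defined for squarefree levels, and it might have a pole at any zero of its denominator. Its value is not determined where the $L$-value of $f$ vanishes, which happens on the whole central locus if $\hf$ has root number $-1$. In that case the existence of a two-variable function is a hypothesis in \cite{BCPV}. In this paper we remove these restrictions.

Let $p$ be an odd prime, and let $\hf$, $\hg$ be primitive cuspidal Hida families with coefficient rings $\cR_\hf$, $\cR_\hg$. Let $\cR$ be the normalisation of $(\cR_\hf\hat\otimes\cR_\hg)[[\Z_p^\times]]$. Consider points $(x,y,\sigma)$ of $\cR$, where $x$ and $y$ correspond to newforms $f_x$ and $g_y$ of weights $k,\ell\geq2$, and $\sigma(z)=z^j\chi(z)$ with $\chi$ of finite order. We call such a point \emph{critical} if
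\begin{equation}\label{crit}
\max(0,k-\ell)<j<\min(k,\ell).
\end{equation}
For $k\leq2\ell-2$, these $j$ are all the critical integers of
\[
\Lambda(f_x\otimes\Ad(g_y)\otimes\chi^{-1},s):=\Gamma_\C(s)\Gamma_\C(s+\ell-1)\Gamma_\C(s+\ell-k)\,L(f_x\otimes\Ad(g_y)\otimes\chi^{-1},s),
\]
where $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$.

\begin{theorem}\label{main}
Let $\hf$ and $\hg$ have arbitrary tame levels and characters, and suppose that $\hg$ does not have CM. There is a unique $\Lp(\hf,\Ad(\hg))\in\mathrm{Frac}(\cR)$ with the following properties.
\begin{enumerate}
\item[(i)] There is an integer $e\geq0$, independent of $\hg$, such that $p^e\fd_\hg^2\Lp(\hf,\Ad(\hg))\in\cR$ for every $\fd_\hg$ in the congruence ideal of $\hg$. In particular, the function is regular wherever $y$ is arithmetic.
\item[(ii)] At every critical point, with $\pm=\sigma(-1)$,
\[
\Lp(\hf,\Ad(\hg))(x,y,\sigma)=c_x^\pm\cdot i^{k+1-2\ell-3j}\cdot\cE(x,y,\sigma)\cdot\frac{\Lambda(f_x\otimes\Ad(g_y)\otimes\chi^{-1},j)}{\Omega_y^2}.
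\]
\end{enumerate}
Here:
\begin{itemize}
\item $c_x^\pm$ is the Greenberg--Stevens $p$-adic period of $\hf$ at $x$ divided by the complex period of $f_x$, see \eqref{cx};
\item $\cE(x,y,\sigma)$ is the Euler factor \eqref{Euler} predicted by Coates and Perrin-Riou \cite{Co};
\item $\Omega_y$ is the explicit multiple \eqref{Omega} of $\langle g_y,g_y\rangle$.
\end{itemize}
\end{theorem}

Restriction to the central locus gives the two-variable function expected in \cite{CdVP}. Restriction to a line recovers the main theorem of that paper (Corollary \ref{central}).

Let $\Lp(\hf)$ be the Mazur--Kitagawa function, and let $\eta_\hf\in\cR_\hf[1/p]$ be the adjoint function of Proposition \ref{eta}.

\begin{theorem}\label{fact}
For $\hf$ and $\hg$ as above, there is a three-variable function $\Lp^{\mathrm{bal}}(\hf,\hg,\hg^*)$ interpolating all balanced critical values of $L(f_x\otimes g_y\otimes g_y^*,s)$, where $g_y^*$ is the dual of $g_y$. It satisfies
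\[
\eta_\hf\cdot\Lp^{\mathrm{bal}}(\hf,\hg,\hg^*)=\Lp(\hf)\cdot\Lp(\hf,\Ad(\hg)).
\]
For squarefree tame levels and trivial tame characters, it is the restriction of the function of Hsieh--Yamana, up to a nonzero constant.
\end{theorem}

\begin{remark}
We do not prove that $e=0$ in general; Remark \ref{mu} bounds $e$ in terms of the $\mu$-invariant of $\Lp(\hf)$. We do not treat the range $k\geq2\ell$, which calls for a different $p$-adic $L$-function. If $\hg$ has CM, then $\Ad(g)$ is not cuspidal, and the $L$-function is a product of $L$-functions for $\GL(2)$ and $\GL(2)\times\GL(2)$.
\end{remark}

The proof compares two constructions. In Section \ref{sec3} we fix $y$ and use modular symbols on $\GL(3)\times\GL(2)$, following \cite{Sc,Ja,LS}. This gives a function of $(x,\sigma)$ without poles, but no control of its variation with $y$. In Section \ref{sec4} we use Garrett's integral in equal weights. This gives variation in all three variables, but with the extra factor $\Lp(\hf)$. The choice of Eisenstein series at $p$ is that of \cite{HY}; at the tame primes we make a choice that works for all levels.

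In Section \ref{sec5} the first construction shows that the extra factor can be divided out. An archimedean constant remains. It does not depend on the families, so it can be found from a single example covered by \cite{HY}. Loeffler and Williams \cite{LW} determine an archimedean constant for $\GL(3)$ in the same way.

\section{Hida families and their periods}\label{sec2}

Fix an isomorphism $\C\simeq\bar\Q_p$. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, which we enlarge when needed. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(t)=e^{2\pi it}$. Haar measures at finite places give volume one to the groups of integral points. Dirichlet characters are viewed as id\`ele class characters with $\chi_q(q)=\chi(q)$ for almost all primes $q$. We put $n(u)=\sm{1&u\\0&1}$ and $J=\sm{0&-1\\1&0}$. For a Whittaker function on $\GL_2$ we write $W(a)=W(\diag(a,1))$.

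For a character $\theta$ of $\Q_p^\times$, let $\gamma(\theta)=\gamma(0,\theta,\psi_p)$ be Tate's gamma factor:
\begin{equation}\label{Tate}
\int\hat\Psi(t)\theta(t)^{-1}|t|\,d^\times t=\gamma(\theta)\int\Psi(z)\theta(z)\,d^\times z,\qquad\hat\Psi(t)=\int\Psi(z)\psi_p(tz)\,dz.
\end{equation}

\subsection{Hida families}

The ring $\cR_\hf$ is a normal domain, finite over $\cO[[1+p\Z_p]]$. Let $N_\hf$, $\varepsilon_\hf$ and $\kappa_\hf:\Z_p^\times\to\cR_\hf^\times$ be the tame conductor, tame character and weight character of $\hf$. A point $x:\cR_\hf\to\bar\Q_p$ is \emph{arithmetic} of weight $k\geq2$ if $x(\kappa_\hf(z))=z^k\epsilon_x(z)$ with $\epsilon_x$ of finite order. Then $\hf_x$ is the ordinary stabilisation of a newform $f_x$ of character $\omega_x=\varepsilon_\hf\epsilon_x$. Let $\pi_x$ be its unitary automorphic representation. Define characters $\alpha_x,\beta_x$ of $\Q_p^\times$ by
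\[
\alpha_x\text{ unramified},\qquad\alpha_x(p)=a_p(\hf_x),\qquad\alpha_x\beta_x=\omega_{x,p}\abs^{1-k}.
\]
We use the same notation for $\hg$ and $y$. The hypothesis on $\hg$ means that no $g_y$ has CM. It is automatic for squarefree tame level and trivial tame character.

We recall the following from Hida theory \cite{Hi86,Hi88}. The ordinary $\cR_\hf$-adic cusp forms with the level and characters of $\hf$ form a finite free module. Its dual is spanned by the Fourier coefficients, and its specialisation at an arithmetic point spans the classical ordinary cusp forms. Let $e_\hf$ be the projector onto $\hf$. The \emph{congruence ideal} consists of those $\fd_\hf\in\cR_\hf$ for which $\fd_\hf a_1(e_\hf\,\cdot\,)$ is $\cR_\hf$-valued. It does not vanish at any arithmetic point. We fix nonzero elements $\fd_\hf$, $\fd_\hg$ of the two congruence ideals.

Put $\cB=\cR_\hf[[\Z_p^\times]]$. We may assume that $\cR_\hf\hat\otimes\cR_\hg$ is a domain; let $\cR_0$ be its normalisation. Then $\cR$ is a product of $p-1$ copies of $\cR_0[[T]]$. The ring $(\cB\hat\otimes\cR_\hg)[1/p]$ is regular, so it equals $\cR[1/p]$. We use two elementary principles repeatedly.
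\begin{itemize}
\item \emph{Density.} The points with given $k,\ell,j$ are Zariski dense in $\mathrm{Spec}\,\cR$. This remains true if we discard finitely many $\chi$ for each $(x,y)$.
\item \emph{Compactness.} A sequence in $\cR_\hf$, $\cB$ or $\cR$ has a convergent subsequence. If the values of the sequence at a point converge, their limit is the value of the limit element.
\end{itemize}

\subsection{Euler factors}

For $\sigma(z)=z^j\chi(z)$, let $\tilde\sigma$ be the Hecke character $\chi^{-1}\abs^j$. Then $\tilde\sigma_q(q)=\sigma(q)^{-1}$ for $q\neq p$, and $\tilde\sigma_p=\chi$ on $\Z_p^\times$. Put
\[
\theta_0=\tilde\sigma_p\alpha_x\alpha_y\beta_y^{-1},\qquad\theta_1=\tilde\sigma_p\beta_x\alpha_y\beta_y^{-1},\qquad\theta_2=\theta_3=\tilde\sigma_p\alpha_x.
\]
Writing $L_{(p)}$ for the local $L$-factor at $p$, set
\begin{equation}\label{Euler}
\cE(x,y,\sigma)=\bigl(\gamma(\theta_0)\gamma(\theta_1)\gamma(\theta_2)\,L_{(p)}(f_x\otimes\Ad(g_y)\otimes\chi^{-1},j)\bigr)^{-1}.
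\end{equation}
Let $\Gamma^*(m)=i^{-m}\Gamma_\C(m)$. A superscript on $L$ indicates omitted Euler factors. We abbreviate
\begin{align*}
\cA_2&=\Gamma^*(j)\,\gamma(\theta_3)^{-1}L^{p}(f_x\otimes\chi^{-1},j),\\
\cA_6&=\Gamma^*(j)\Gamma^*(j+\ell-1)\Gamma^*(j+\ell-k)\prod_{i=0}^2\gamma(\theta_i)^{-1}\,L^{p}(f_x\otimes\Ad(g_y)\otimes\chi^{-1},j).
\end{align*}
The value claimed in Theorem \ref{main} is thus $c_x^\pm\cA_6/\Omega_y^2$.

Let $S$ be the set of primes dividing $N_\hf N_\hg$. Local Euler factors of a family of Galois representations commute with specialisation at points where the Weil--Deligne representation is pure \cite{Sa}. This applies to all arithmetic $(x,y)$. Hence there are $P_2\in\cB$ and $P_6\in\cR$ whose values are the inverses of the Euler factors at $S$ in $\cA_2$ and $\cA_6$. Each is a product of polynomials with constant term $1$ in the group-like elements $[q]^{-1}$, $q\in S$. They are therefore nonzero modulo the maximal ideal of $\cR_0$ on each component of $\cR$, and Weierstrass division by them is available.

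\subsection{Petersson products}

For $f$ of level $M$, let $\langle f,f\rangle$ be the Petersson integral over $\Gamma_0(M)\backslash\mathcal H$ divided by $[\SL_2(\Z):\Gamma_0(M)]$. With $b=\beta_x(p)/\alpha_x(p)$, put
\[
\cE(\Ad(f_x))=\begin{cases}(1-b)(1-b/p)&\text{if $\pi_{x,p}$ is unramified},\\
-(p+1)&\text{if $\pi_{x,p}$ is special},\\
(1+p^{-1})\,b^m\sum_{a\bmod p^m}\epsilon_x(a)e^{2\pi ia/p^m}&\text{if $\epsilon_x$ has conductor $p^m>1$},\end{cases}
\]
and
\begin{equation}\label{Omega}
\Omega_x=(-2i)^k\,[\SL_2(\Z):\Gamma_0(N_\hf)]\,\cE(\Ad(f_x))\,\langle f_x,f_x\rangle.
\end{equation}

Let $\varphi_h$ be the unitary ad\`elic lift of a modular form $h$. The Whittaker function of $\varphi_{\hf_x}$ at $p$ is $W(a)=\alpha_x(a)|a|^{k/2}1_{\Z_p}(a)$. Twisting by $\omega_x^{-1}$ and translating by $\diag(p^n,1)$, we see that the $\bar\psi$-Whittaker model of $\pi_{x,p}^\vee$ contains a function with
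\[
W'_n(a)=\beta_x(a)^{-1}|a|^{1-k/2}1_{p^{-n}\Z_p}(a).
\]
Let $\check\varphi_{x,n}\in\pi_x^\vee$ have Whittaker function $g\mapsto W_n'(gJ^{-1})$ at $p$, and the Whittaker functions of $\overline{\varphi_{f_x}}$ elsewhere. Put $\lambda_{x,n}(h)=\int\varphi_h\check\varphi_{x,n}$, with the measure that gives the Petersson product. This is Hida's functional \cite{Hi88}.

\begin{lemma}\label{Pet}
For $n$ large, $\lambda_{x,n}(\hf_x)=\frac p{p+1}\cE(\Ad(f_x))\langle f_x,f_x\rangle$. For $h\in M_k(N_\hf p^n,\omega_x)$, the coefficient of $\hf_x$ in the Hecke decomposition of $h$ is $\lambda_{x,n}(h)/\lambda_{x,n}(\hf_x)$.
\end{lemma}
\begin{proof}
The invariant pairing on $\pi_x\times\pi_x^\vee$ factors, with local factor $\int W(a)\check W(a)d^\times a$ at a finite place. The function $a\mapsto W_n'(\diag(a,1)J^{-1})$ is supported in $\Z_p$. By the local functional equation, the factor of $\lambda_{x,n}(\hf_x)$ at $p$ is therefore
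\[
\lim_{s\to0}\gamma(s,1,\bar\psi_p)\,\gamma(s,\beta_x\alpha_x^{-1},\bar\psi_p)\,\frac{p^{ns}}{1-p^{-s}}=\frac p{p-1}\,\gamma(\alpha_x\beta_x^{-1}\abs)^{-1}.
\]
The factor of $\langle f_x,f_x\rangle$ at $p$ is $\sum_m|a_{p^m}(f_x)|^2p^{-mk}$. In the three cases it equals $(1+p^{-1})L_{(p)}(\Ad(f_x),1)$, $(1-p^{-2})^{-1}$ and $(1-p^{-1})^{-1}$. Dividing gives the first claim.

The twist and the Atkin--Lehner translation in the definition of $\check\varphi_{x,n}$ turn $U_p$ into its adjoint. So $\lambda_{x,n}$ is an eigenfunctional for $U_p$ and the good Hecke operators, with the eigenvalues of $\hf_x$. The corresponding generalised eigenspace is spanned by $\hf_x$, which gives the second claim.
\end{proof}

\subsection{$\Lambda$-adic modular symbols}

For polynomials $P$ of degree at most $k-2$, put $\phi_x\{r,s\}(P)=\int_r^s\hf_x(\tau)P(\tau)d\tau$. Set $\phi^\iota\{r,s\}(P(t))=\phi\{-r,-s\}(P(-t))$ and $\phi^\pm=(\phi\pm\phi^\iota)/2$.

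By \cite{GS,Ki} there are modular symbols $\Phi^\pm$ for $\Gamma_0(N_\hf p)$ with values in $\cR_\hf$-valued measures on $\Z_p$, for the automorphy factor $\varepsilon_\hf(d)\kappa_\hf(ct+d)(ct+d)^{-2}$, such that
\begin{equation}\label{cx}
x\Bigl(\int P\,d\Phi^\pm\{r,s\}\Bigr)=c_x^\pm\,\phi_x^\pm\{r,s\}(P)
\end{equation}
for all arithmetic $x$ and some scalars $c_x^\pm$. They can be chosen with $c_x^+c_x^-\neq0$ at any prescribed arithmetic point. We fix one such choice. The Mazur--Kitagawa function is the element $\Lp(\hf)\in\cB$ with
\begin{equation}\label{MK}
\Lp(\hf)(x,\sigma)=c_x^{-\sigma(-1)}\cA_2\qquad(0<j<k).
\end{equation}

Let $\mathfrak a_n=(p^n,\kappa_\hf(1+p^n)-1)\subset\cR_\hf$, and let $\Phi_n^\pm$ be the total mass of $\Phi^\pm$ modulo $\mathfrak a_n$. This is a scalar-valued symbol, on which $\Gamma_0(N_\hf p^n)$ acts through $\varepsilon_\hf(d)\kappa_\hf(d)d^{-2}$. The next result is a form of Ohta's pairing \cite{Oh}. We include the proof because the exact normalisation matters.

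\begin{proposition}\label{eta}
There is $\eta_\hf\in\cR_\hf[1/p]$ with $\eta_\hf(x)=c_x^+c_x^-\Omega_x$ for all arithmetic $x$.
\end{proposition}
\begin{proof}
Write $N=N_\hf$ and $\varepsilon=\varepsilon_\hf$. The twist
\[
h=\sum a_mq^m\longmapsto h^\circ=\sum_{(m,N)=1}\varepsilon(m)^{-1}a_mq^m
\]
is an $\cO$-linear combination of translations by $\frac1N\Z$. So it acts on modular symbols, and it commutes with $\iota$ up to $\varepsilon(-1)$.

Choose $\delta=\sm{a&b\\c&d}\in\SL_2(\Z)$ congruent to $J$ modulo $p^n$ and to $1$ modulo $4N^2$. The matrix $w=\diag(-1,p^n)\delta$ normalises $\Gamma=\Gamma_1(4N^2)\cap\Gamma_0(p^n)$ and exchanges diagonal entries modulo $p^n$. Hence $\Phi_n^+$ and $w^*(\Phi_n^-)^\circ$ have mutually inverse coefficient systems. Let $\eta_n\in\cR_\hf/\mathfrak a_n$ be $a_p(\hf)^{-n}$ times their cup product on $\Gamma\backslash\mathcal H$.

Let $B(\phi,\phi')$ be the corresponding cup product of classical symbols, formed with the invariant kernel $Q(t,t')^{k-2}$, where $Q(t,t')=-(at+b)-p^nt'(ct+d)$. Since $Q\equiv1\pmod{p^n}$, for $n$ large we have
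\[
\eta_n(x)\equiv a_p(\hf_x)^{-n}c_x^+c_x^-B(\phi_x^+,\phi_x^-)\pmod{p^n}.
\]
The terms $B(\phi_x,\phi_x^\iota)$ and $B(\phi_x^\iota,\phi_x)$ vanish by Hodge type. Also $B(\phi_x^\iota,\phi_x^\iota)=-B(\phi_x,\phi_x)$. Indeed, $\iota$ reverses orientation, contributes $\varepsilon(-1)$ through the twist, and contributes $\varepsilon(-1)$ again by replacing $\delta$ with $\sm{-a&b\\c&-d}$. Thus $B(\phi_x^+,\phi_x^-)=\frac12B(\phi_x,\phi_x)$.

Put $\tau'=-\overline{\delta\tau}/p^n$. Then $Q(\tau,\tau')=-2i\,\mathrm{Im}(\tau)/(c\bar\tau+d)$ and $d\tau'=-p^{-n}(c\bar\tau+d)^{-2}d\bar\tau$. Up to a constant independent of $x$ and $n$, we get
\[
B(\phi_x,\phi_x)=(-2i)^kp^{-n}\int_{\Gamma\backslash\mathcal H}\hf_x(\tau)\,\hf_x^\circ(\tau')(c\bar\tau+d)^{-k}\,\mathrm{Im}(\tau)^{k-2}\,d\tau\wedge d\bar\tau.
\]
Comparing Fourier coefficients shows that $a_p(\hf_x)^{-n}\hf_x^\circ(\tau')(c\bar\tau+d)^{-k}$ is the classical form of $\check\varphi_{x,n}$, with the Kirillov functions at $q\mid N$ replaced by $1_{\Z_q^\times}$. This replacement multiplies $\lambda_{x,n}(\hf_x)$ by $\prod_{q\mid N}(1-|a_q(f_x)|^2q^{-k})$, which is nonzero and depends only on $N$ and $\varepsilon$. The index of $\Gamma$ is a constant times $p^n$. By Lemma \ref{Pet}, $\eta_n(x)$ tends to a fixed nonzero multiple of $c_x^+c_x^-\Omega_x$. We conclude by compactness.
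\end{proof}

In particular $\eta_\hf\neq0$, and $c_x^+c_x^-\neq0$ for all but finitely many $x$. Taking $j=k-1\geq3$ in \eqref{MK}, we see that $\Lp(\hf)$ is not a zero divisor.

\section{Modular symbols for $\GL(3)\times\GL(2)$}\label{sec3}

\begin{proposition}\label{MS}
There are constants $C=C(k,\ell,j,\pm)$, independent of $\hf$ and $\hg$ and with $C(\ell,\ell,\ell-1,\pm)=1$, such that the following holds for every arithmetic $y$. We write $\pm=\sigma(-1)$.
\begin{enumerate}
\item[(a)] There is $\cM_y\in\cB\otimes_\cO\bar\Q_p$ with $\cM_y(x,\sigma)=C\,c_x^\pm P_6\cA_6$ whenever $(x,y,\sigma)$ is critical.
\item[(b)] For each arithmetic $x$ there is $\cM_{x,y}\in\cO[[\Z_p^\times]]\otimes_\cO\bar\Q_p$ with $\cM_{x,y}(\sigma)=C\,c_x^\pm\cA_6$ whenever $(x,y,\sigma)$ is critical.
\end{enumerate}
\end{proposition}

The proof occupies this section. Let $\Pi$ be the adjoint lift of $\pi_y$, which is cuspidal \cite{GJ}. Put $\pi'=\pi_x\otimes|\det|^{1-k/2}$ and $\sigma'=\tilde\sigma\abs^{-1}$. The $L$-value in $\cA_6$ is $L^p(\frac12,\Pi\times\pi'\otimes\sigma')$.

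\subsection{The local integral at $p$}

Let $G=\GL_3\times\GL_2$, and embed $H=\GL_2$ by $h\mapsto(\diag(h,1),h)$. Let $\bar B$ and $U$ be the lower triangular and upper unipotent subgroups of $G$. Put
\[
z=\left(\sm{1&2&1\\0&1&0\\0&0&1},\sm{1&1\\0&1}\right),\qquad t=(\diag(p,1,p^{-1}),\diag(p,1)).
\]
Let $K_n\subset G(\Z_p)$ be the inverse image of $U(\Z/p^n)$. Set $H_n=H(\Q_p)\cap z^{-1}t^nK_nt^{-n}z$.

\begin{lemma}\label{orbit}
For $n\geq1$, we have $h\in H_n$ if and only if $zhz^{-1}t^n\in\bar B(\Q_p)U(\Z_p)$. Such $h$ are congruent to $1$ modulo $p^n$.
\end{lemma}
\begin{proof}
If $zhz^{-1}\in\bar B$, then $h$ fixes the row vector $(1,2)$ and the lines through $(0,1)$ and $(1,1)$. So $h=1$, over any ring. Hence $h\mapsto\bar Bzhz^{-1}$ is an open immersion $H\to\bar B\backslash G$ of smooth $\Z$-schemes of relative dimension four.

Suppose that $zhz^{-1}=bu$ with $b\in\bar B(\Q_p)$ and $u\in t^nU(\Z_p)t^{-n}$. Then $u\equiv1\pmod{p^n}$, so the same holds for $h$, for $b$ and for $t^{-n}bt^n$. Thus $h\in H_n$. The converse follows from $K_n\subset\bar B(\Q_p)U(\Z_p)$.
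\end{proof}

The representation $\Pi_p\otimes\pi'_p$ is the generic quotient of the normalised induction from $\bar B$ of
\[
(\nu;\nu')=(\alpha_y\beta_y^{-1},\,1,\,\beta_y\alpha_y^{-1};\ \alpha_x\abs^{1/2},\,\beta_x\abs^{1/2}).
\]
Indeed, each factor of this induction is either irreducible or a twist of the space of functions on the flag variety. Let $F_0$ be the section supported on $\bar B(\Q_p)U(\Z_p)$ and equal to $1$ on $U(\Z_p)$. It is fixed by $K_n$ for $n$ large, and
\[
F_0(t^n)=\bigl(\mathbf u(x)\,p^{4-2\ell}\bigr)^n,\qquad\mathbf u:=a_p(\hf)\,a_p(\hg_y)^4\varepsilon_\hg(p)^{-2}.
\]
Note that $\mathbf u$ is a unit. We use $\bar\psi$-Whittaker models for $\GL_3$ and $\psi$-Whittaker models for $\GL_2$. The Jacquet integral of $F_0$ is $W_p\otimes W_p'$, where $W_p$ depends only on $y$ and $W'_p$ is the Whittaker function of $\hf_x$ in $\pi'_p$.

For a section $F$, let $Z(s,F)$ be the Rankin--Selberg integral of its Jacquet integral. The main theorem of \cite{LLSS} states that
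\[
\int_{H(\Q_p)}F(zh)|\det h|^{s-1/2}dh=(\nu_2\nu_1')(-1)\prod_{a+b\leq3}\gamma(s,\nu_a\nu'_b,\bar\psi_p)\cdot Z(s,F)
\]
in a vertical strip, which is nonempty when $\nu$ and $\nu'$ are unitary. We apply this to $F=F_0(\,\cdot\,z^{-1}t^n)$, twisted by $\sigma'_p$. By Lemma \ref{orbit}, the left side is $F_0(t^n)\vol(H_n)$ for $n$ large. The resulting formula for $Z(s,F)$ is an identity of Laurent series in $p^{-s}$, whose coefficients are Laurent polynomials in the unramified parameters of $\nu,\nu'$. It therefore holds for all parameters. The signs multiply to $\epsilon_x(-1)$, and we obtain
\begin{equation}\label{Zp}
Z(\tfrac12,F)=(-1)^k\varepsilon_\hf(-1)\,\vol(H_n)\bigl(\mathbf u(x)p^{4-2\ell}\bigr)^n\prod_{i=0}^2\gamma(\theta_i)^{-1}.
\end{equation}

\subsection{The cohomological integral}

For $q\in S$, the restrictions to $\GL_2(\Q_q)$ of the Whittaker functions of $\Pi_q$ include all smooth functions that are equivariant and compactly supported modulo the unipotent group (Gelfand--Kazhdan). Choose $W_q$ whose restriction is supported on $n(\Q_q)K_1(N_\hf)_q$ and is constant on $K_1(N_\hf)_q$. We scale it so that its Rankin--Selberg integral against the new vector of $\pi'_q$ is $1$ for all $x$ and $\sigma$. Outside $S\cup\{p\}$ take spherical vectors.

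Let $V=V_3\otimes V_2$, where $V_3$ has highest weight $(\ell-2,0,2-\ell)$ and $V_2=\mathrm{Sym}^{k-2}$. The representation $\Pi_\infty$ depends only on $\ell$. Its relative Lie algebra cohomology in degree two with coefficients in $V_3$ is a line, and we fix a generator for each $\ell$. Our Whittaker vectors then define a class $\Xi\in H^2_c(Y_3,V_3)$, where $Y_3$ is a locally symmetric space for $\GL_3$ of neat level. The symbols $\phi_x^\pm$ give classes in $H^1(Y_2,V_2)$ on a modular curve, namely the two parts of $\hf_x(\tau)(\tau e_1+e_2)^{k-2}d\tau$. They generate the finite part of $\pi'$.

By the branching law, \eqref{crit} is equivalent to the existence of a nonzero $H$-map $\mathrm{br}:V\to\det^{j-1}$. Let $v^-$ be a lowest weight vector. As $Hz^{-1}\bar B$ is open, we can normalise by $\mathrm{br}(z^{-1}v^-)=1$. Let
\[
X_n=H(\Q)\backslash H(\A)/\mathrm{SO}(2)K^pH_n,
\]
where $K^p$ is small and independent of $x$, $\sigma$, $n$. This is a threefold, and $h\mapsto hz_p^{-1}t_p^n$ maps it to $Y_3\times Y_2$ at level $K_n$, properly in the first factor. Pull back $\Xi\cup\phi_x^\pm$, apply $\mathrm{br}$, multiply by the locally constant function $\sigma'(\det h)\det(h_\infty)^{1-j}$, and integrate over $X_n$. Call the result $I_n$.

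Unfolding the Rankin--Selberg integral, as in \cite{Sc,Ja}, and using \eqref{Zp} gives
\begin{equation}\label{In}
I_n=c_0\,C(k,\ell,j,\pm)\bigl(\mathbf u(x)p^{4-2\ell}\bigr)^nP_6\cA_6\qquad(n\gg0).
\end{equation}
Here $c_0\neq0$ is independent of $x$, $\sigma$, $n$. The number $C$ is the archimedean cohomological integral, multiplied by $(-1)^k$ and divided by the three factors $\Gamma^*$ in $\cA_6$. It depends only on the archimedean data.

Sun's non-vanishing theorem \cite{Su} says that the archimedean integral is nonzero for at least one of the two classes $\phi_x^\pm$. Now $\diag(-1,1)\in H(\mathbf R)$ reverses the orientation of $X_n$ and multiplies the twisting function by $-\sigma(-1)$. It fixes $\Xi$, because $-1\in\GL_3(\mathbf R)$ acts trivially on $\Pi$ and $V_3$. So only the sign $\pm=\sigma(-1)$ can contribute, and for that sign $C\neq0$.

\subsection{Interpolation}

\begin{proof}[Proof of Proposition \ref{MS}]
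Choose a $G(\Z_p)$-stable lattice in $V$ that is the sum of its weight spaces, with $v^-$ primitive. After scaling, $\Xi$ is integral over a finite extension $\cO'$ of $\cO$. The classes $c_x^\pm\phi_x^\pm$ are integral by \eqref{cx}.

Let $l=l_3\otimes l_2$ be the coefficient of $v^-$. Modulo $p^n$ it is $K_n$-invariant. So $l_3(\Xi)$ is a class with constant coefficients $\cO'/p^n$ at level $K_n$. Moreover $l_2(c_x^\pm\phi_x^\pm)\equiv x(\Phi_n^\pm)\pmod{p^n}$ for $n$ large.

By Lemma \ref{orbit}, the determinant assigns a class $a_X\in(\Z/p^n)^\times$ to each component $X$ of $X_n$. Define
\[
\cM_n^\pm=\mathbf u^{-n}\sum_Xa_X^{-1}[a_X]\int_Xl_3(\Xi)\cup\Phi_n^\pm\ \in\ (\cR_\hf/\mathfrak a_n\otimes\cO')[(\Z/p^n)^\times].
\]
This does not depend on $x$ or $\sigma$. The element $t$ acts on $v^-$ by $p^{4-2\ell}$, and on the other weight spaces by higher powers of $p$. Hence on the lattice
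\[
p^{(2\ell-4)n}\,\mathrm{br}(z^{-1}t^nv)\equiv l(v)\pmod{p^{n-n_0}},
\]
with $n_0$ independent of $n$. The $p$-adic avatar of $\sigma'$ is $a\mapsto\sigma(a_p)/a_p$ on $\hat\Z^\times$. Therefore, at each critical point and for $n$ large,
\[
\cM_n^\pm(x,\sigma)\equiv\bigl(\mathbf u(x)p^{4-2\ell}\bigr)^{-n}c_x^\pm I_n\pmod{p^{n-n_0}}.
\]
By \eqref{In}, the right side is independent of $n$. Lift the $\cM_n^\pm$ to $\cB\otimes\cO'$ and apply compactness. Use the limit of sign $\pm$ on the components where $\sigma(-1)=\pm1$, and divide it by $c_0C(\ell,\ell,\ell-1,\pm)$. After the corresponding normalisation of $C$, this proves (a).

For (b), fix $x$ and $q\in S$. By \cite{JPSS}, the local $L$-factor of $\Pi_q\times\pi'_q$ is a finite sum of Rankin--Selberg integrals. Write the vectors of $\pi'_q$ that occur as combinations of translates of the new vector, and move the translations to $\Pi_q$. The $L$-factor becomes a linear combination of integrals against the new vector, with coefficients that are constants times powers of $\sigma(q)$. The above construction applies to any choice of the $W_q$, with $P_6$ replaced by the product of the local integrals divided by the local $L$-factors. The corresponding combination of the resulting measures is $\cM_{x,y}$.
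\end{proof}

\section{On the pullback of Siegel Eisenstein series to the diagonal}\label{sec4}

Call a critical point \emph{good} if $k=\ell$, $j=\ell-1$, and the characters $\chi$, $\chi\epsilon_x^{-1}\epsilon_y$ and $\chi^4\epsilon_x^{-2}$ are nontrivial. The good points of any fixed weight $\ell\geq2$ are dense.

\begin{proposition}\label{Garrett}
There is $\cG\in\cR$ whose value at every good point is
\[
\fd_\hf\fd_\hg^2\,P_2P_6\,\frac{\cA_2\cA_6}{\Omega_x\Omega_y^2}.
\]
\end{proposition}

\subsection{The Eisenstein series}

Fix a good point, and put
\[
\rho=\omega_x\omega_y\tilde\sigma\abs^{-\ell/2},\qquad\xi=\omega_x\tilde\sigma^2\abs^{2-\ell}.
\]
For $g\in\mathrm{GSp}_6$, write $(C\ D)$ for its last three rows and $\nu$ for its similitude. We consider sections $F=\otimes F_v$ which transform on the left under the Siegel parabolic $P=\{C=0\}$ by $\rho(\nu)|\nu|\xi(\nu/\det D)$.

Let $G'\subset\mathrm{GSp}_6$ be the group of triples in $\GL_2^3$ with equal determinants. We view $n(u)$ in its first factor. Let $w_0\in\mathrm{Sp}_6(\Z)$ have
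\[
C=\sm{1&1&1\\0&0&0\\0&0&0},\qquad D=\sm{0&0&0\\-1&1&0\\-1&0&1}.
\]
The orbit $Pw_0G'$ is open. The stabiliser of $Pw_0$ consists of the triples $\sm{a&b_i\\0&d}_i$ with $\sum b_i=0$. Let $U^0$ be its unipotent radical. We write $\{i,i',i''\}=\{1,2,3\}$ and choose the following sections.
\begin{itemize}
\item At infinity, $F_\infty(g)=\nu^{3\ell/2}\det(C\sqrt{-1}+D)^{-\ell}$ for $\nu>0$.
\item At $q\notin S\cup\{p\}$, the normalised spherical section.
\item At $p$, the section supported on $\det C\neq0$ and given there by
\[
F_p(g)=\rho(\nu)|\nu|\,\xi(\nu/\det C)\prod_{i=1}^3\Psi_0(z_{ii})\Psi_i(z_{i'i''}),\qquad(z_{ab})=C^{-1}D.
\]
Here $\Psi_0=p^{-1}1_{p^{-1}\Z_p}$ and $\Psi_i(z)=\int_{\Z_p^\times}\theta_i(b)\psi_p(bz)db$.
\item At $q\in S$, let $K'_q\subset G'(\Z_q)$ be the subgroup of level $\Gamma_0(N_\hf)\times\Gamma_0(N_\hg)^2$. Let $\varepsilon_q$ be its character given by the three nebentypus characters on the lower right entries. The section $F_q$ is supported on $Pw_0n(\Q_q)K'_q$, and
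\[
F_q(w_0n(u)\kappa)=\varepsilon_q(\kappa)\int_{\Z_q^\times}\rho_q(b)^{-1}\psi_q(bu)\,db\qquad(\kappa\in K_q').
\]
\end{itemize}
In the Appendix we check that $F_q$ is well defined, and that $F_p$ transforms under $\Gamma_0(p^n)^3$ by the three nebentypus characters for $n$ large.

Let $E$ be the Eisenstein series of $F$. It is defined by replacing $(\rho,\xi)$ with $(\rho\abs^s,\xi\abs^{2s})$ and continuing to $s=0$. Since $\ell\geq2$, this point lies on or to the right of the unitary axis. In that region Siegel Eisenstein series have no poles unless the unitary part of $\xi$ is quadratic or trivial \cite[\S1]{KR}, which we have excluded. As $F_\infty$ is killed by the lowering operators, $E$ is a holomorphic Siegel modular form of weight $\ell$. Put
\[
E^*=c_\ell^{-1}L^{pS}(0,\xi)L^{pS}(-2,\xi^2)\,E,\qquad c_\ell=\frac{(-2\pi i)^{3\ell}}{4\pi^2\Gamma(\ell)\Gamma(2\ell-2)}.
\]
Its pullback $\varpi(E^*)$ to $\mathcal H^3$ lies in $M_\ell(N_\hf p^n,\omega_x)\otimes M_\ell(N_\hg p^n,\omega_y)^{\otimes2}$.

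\subsection{Fourier coefficients}

\begin{lemma}\label{Fourier}
The ordinary projection of $\varpi(E^*)$ is cuspidal. Moreover, there are $\mathbf a(T)\in\cR$, indexed by the positive definite $T=(t_{ab})$ in a fixed lattice, with the following property. At every good point, the $T$-th Fourier coefficient of $E^*$ is congruent to the value of $\mathbf a(T)$ modulo $(t_{11},t_{22},t_{33})$, and all other coefficients vanish.
\end{lemma}
\begin{proof}
As $F_p$ is supported in the big cell, each coefficient is the product of the local integrals $\int F_v\bigl(\sm{0&-1\\1&z}g_v\bigr)\psi_v(-\mathrm{tr}\,Tz)dz$.

At $p$ the integral vanishes unless $t_{ii}\in p\Z_p$ and $t_{i'i''}\in\Z_p^\times$ for all $i$. In that case it equals $\prod_i\theta_i(2t_{i'i''})$, and
\begin{equation}\label{det}
4\det T\equiv\prod_i2t_{i'i''}\pmod{(t_{11},t_{22},t_{33})}.
\end{equation}
So only nondegenerate, hence positive definite, $T$ occur. This remains true after any translation at the finite places other than $p$. Thus, in each variable, $\varpi(E^*)$ has zero constant term at all cusps above $\infty\in X_0(p^n)$. The ordinary projection of such a form is cuspidal \cite[Theorem 5.1]{DK}.

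At infinity, Siegel's integral gives $c_\ell(4\det T)^{\ell-2}$; see \cite{Sh82} for its continuation to small $\ell$. At a prime $q\neq p$, put $X=\xi_q(q)$. For $q\notin S$ the integral is $(1-X)(1-q^2X^2)Q_{T,q}(X)$, where $Q_{T,q}\in\Z[X]$ equals $1$ for almost all $q$ \cite[\S13]{Sh97}. The first two factors cancel against the normalisation of $E^*$.

Let $q\in S$. The restrictions of our characters to $\Z_q^\times$ do not depend on the point. So the values of $F_q$ on $\mathrm{Sp}_6(\Q_q)$ are fixed elements of $\cO[X^{\pm1}]$. The integral may be taken over a large lattice that is independent of $X$ \cite{Ka}, so it is a finite sum. The function $F_q\sm{0&-1\\1&z}$ is invariant under multiplication of $z$ by $1+q^m\Z_q$, for a fixed $m$. Averaging $\psi_q(-\mathrm{tr}\,Tz)$ over this group gives $0$ or a $q^m$-th root of unity. Hence the integral is a fixed element $Q_{T,q}(X)\in\cO[X^{\pm1}]$.

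Finally, $X$ is the value of the unit $\mathbf X_q=\varepsilon_{\hf,q}(q)\kappa_\hf(q)q^{-2}[q]^{-2}$. On $\Z_p^\times$, the character $\theta_i(b)b^{\ell-2}$ is the value of $\Theta_i(b)$, where
\[
\Theta_1(b)=[b]\kappa_\hf(b)^{-1}\kappa_\hg(b)b^{-1},\qquad\Theta_2(b)=\Theta_3(b)=[b]b^{-1}.
\]
By \eqref{det} we may take $\mathbf a(T)=\prod_i\Theta_i(2t_{i'i''})\prod_{q\neq p}Q_{T,q}(\mathbf X_q)$ for the $T$ allowed at $p$, and $\mathbf a(T)=0$ otherwise.
\end{proof}

\subsection{Garrett's integral}

\begin{proof}[Proof of Proposition \ref{Garrett}]
The functional $\fd_\hf a_1(e_\hf\,\cdot\,)\otimes\bigl(\fd_\hg a_1(e_\hg\,\cdot\,)\bigr)^{\otimes2}$ is a finite $\cR$-linear combination of Fourier coefficients. Apply this combination to the formal series
\[
(U_p\otimes U_p\otimes U_p)^{m!}\sum_T\mathbf a(T)\,q_1^{t_{11}}q_2^{t_{22}}q_3^{t_{33}},
\]
and let $\cG\in\cR$ be a limit point as $m\to\infty$. By Lemmas \ref{Fourier} and \ref{Pet}, its value at a good point is
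\begin{equation}\label{Gvalue}
\fd_\hf\fd_\hg^2\,\frac{(\lambda_{x,n}\otimes\lambda_{y,n}\otimes\lambda_{y,n})(\varpi(E^*))}{\lambda_{x,n}(\hf_x)\,\lambda_{y,n}(\hg_y)^2}\qquad(n\gg0).
\end{equation}

Up to an absolute power of $2$, the numerator is the integral of $E^*$ against $\check\varphi_{x,n}\otimes\check\varphi_{y,n}\otimes\check\varphi_{y,n}$ over $\A^\times G'(\Q)\backslash G'(\A)$. Let $\check W$ be the Whittaker function of this cusp form. By \cite{Ga,PSR,Ik}, the same integral with $E$ in place of $E^*$ is the product of
\[
Z_v=\int_{\Q_v^\times U^0(\Q_v)\backslash G'(\Q_v)}F_v(w_0h)\check W_v(h)\,dh,
\]
and for $q\notin S\cup\{p\}$ one has
\[
Z_q=\frac{L_{(q)}(\frac12,\pi_x^\vee\times\pi_y^\vee\times\pi_y^\vee\otimes\rho)}{L_{(q)}(0,\xi)L_{(q)}(-2,\xi^2)}.
\]
By the choice of $\rho$, the numerator here is the Euler factor at $q$ of $\cA_2\cA_6$. The other integrals are computed in the Appendix:
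\begin{equation}\label{local}
\begin{gathered}
Z_q=\vol(K_q')\quad(q\in S),\qquad Z_p=\Bigl(\frac p{p+1}\Bigr)^3\prod_{i=0}^3\gamma(\theta_i)^{-1},\\
c_\ell^{-1}Z_\infty=-2^{-4}(-2i)^{3-3\ell}\,\Gamma^*(2\ell-2)\Gamma^*(\ell-1)^3.
\end{gathered}
\end{equation}
Insert these and Lemma \ref{Pet} into \eqref{Gvalue}. We get the claimed value up to a fixed product of powers of $2$ and $i$, which we absorb into $\cG$.
\end{proof}

\section{The $p$-adic $L$-function}\label{sec5}

We need a divisibility criterion and the main theorem of \cite{HY}.

\begin{lemma}\label{div}
Let $\Delta\in\cB$ and $F\in\cR[1/p]$. If $F(\cdot,y,\cdot)\in\Delta\cdot(\cB\otimes_\cO\bar\Q_p)$ for infinitely many points $y$, then $F\in\Delta\cR[1/p]$.
\end{lemma}
\begin{proof}
We may assume that $F\in\cB\hat\otimes\cR_\hg$. Write $F=\sum F_m\otimes r_m$, where $(r_m)$ is a topological $\cO$-basis of $\cR_\hg$. Let $\lambda:\cB/\Delta\to\cO$ be continuous and $\cO$-linear. Then $\sum\lambda(F_m)r_m\in\cR_\hg$ has infinitely many zeros, so $\lambda(F_m)=0$ for all $m$.

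As $\cB$ is noetherian, the $p$-power torsion of $\cB/\Delta$ is killed by some $p^a$. The quotient by this torsion is a compact flat $\cO$-module, hence a product of copies of $\cO$. So the functionals $\lambda$ separate its points. It follows that $p^aF_m\in\Delta\cB$ for all $m$.
\end{proof}

\begin{theorem}[Hsieh--Yamana]\label{thmHY}
Suppose that $\hf$ and $\hg$ have squarefree tame levels and trivial tame characters. There are $\mathcal T\in\cR[1/p]$ and $\delta\in\{\pm1\}$ such that at every critical point
\[
\mathcal T=\delta^k\,\fd_\hf\fd_\hg^2\,\frac{\cA_2\cA_6}{\Omega_x\Omega_y^2}.
\]
\end{theorem}

This is \cite[Theorem A]{HY} for $(\hf,\hg,\hg)$, restricted to the points $(x,y,y)$ and the cyclotomic character $z\mapsto\sigma(z)\kappa_\hg(z)z^{-1}$, and multiplied by a constant. Their period is $-2i\,\Omega_x$ up to a factor $\epsilon_x(-1)=(-1)^k$. The same factor arises from a change of additive character in the Gauss sums and epsilon factors. The sign $\delta$ allows for these conventions, and the proof below determines it.

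\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from density. We prove existence in four steps.

\emph{Step 1: division by $\Lp(\hf)$.} Put $\Delta=\fd_\hf P_2\Lp(\hf)\in\cB$, which is not a zero divisor. For every arithmetic $y$ we have
\begin{equation}\label{compare}
\eta_\hf\,\cG(\cdot,y,\cdot)=\Delta\cdot\fd_\hg(y)^2\Omega_y^{-2}\cM_y.
\end{equation}
Indeed, by \eqref{MK} and Propositions \ref{eta}, \ref{MS} and \ref{Garrett}, both sides take the value $c_x^+c_x^-\fd_\hf\fd_\hg^2P_2P_6\cA_2\cA_6/\Omega_y^2$ at the good points above $y$. These points are dense in $\mathrm{Spec}\,\cB$. By Lemma \ref{div}, the quotient $\mathcal L^S=\eta_\hf\cG/\Delta$ lies in $\cR[1/p]$. By \eqref{compare}, at every critical point
\begin{equation}\label{LS}
\mathcal L^S=C(k,\ell,j,\pm)\,\fd_\hg^2\,c_x^\pm P_6\cA_6/\Omega_y^2.
\end{equation}

\emph{Step 2: $C=1$.} The constants $C$ do not depend on the families, so for this step we may choose them. Take $\hf=\hg$ to be the family through the elliptic curve $Y^2=X(X+1)(X+16p)$. This curve is semistable, with multiplicative reduction at $p$, so Theorem \ref{thmHY} applies.

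The good points of weight $\ell$ show that $P_2P_6\mathcal T=\delta^\ell\cG$, for every $\ell\geq2$. The element $\cG$ is nonzero on each component, since for $\ell\geq5$ the Euler products converge absolutely. Hence $\delta=1$, and the formula of Proposition \ref{Garrett} holds at all critical points for this pair.

Now evaluate $\eta_\hf\cG=\Delta\mathcal L^S$ using \eqref{LS}. We find that $(C(k,\ell,j,\pm)-1)\,\eta_\hf\cG$ vanishes at all critical points of type $(k,\ell,j,\pm)$. These are dense in the components of sign $\pm$. So $C(k,\ell,j,\pm)=1$.

\emph{Step 3: the Euler factors at $S$.} Return to arbitrary $\hf$ and $\hg$. Let $(x,y)$ be arithmetic with $k\leq2\ell-2$. By \eqref{LS} and Proposition \ref{MS}(b),
\[
\mathcal L^S(x,y,\cdot)=P_6(x,y,\cdot)\cdot\fd_\hg(y)^2\Omega_y^{-2}\cM_{x,y}.
\]
So the remainder of $\mathcal L^S$ under Weierstrass division by $P_6$ vanishes at a dense set of $(x,y)$, and is zero. Thus $\mathcal L=\mathcal L^S/P_6$ lies in $\cR[1/p]$, and $\mathcal L(x,y,\cdot)=\fd_\hg(y)^2\Omega_y^{-2}\cM_{x,y}$. Its value at every critical point is $\fd_\hg^2c_x^\pm\cA_6/\Omega_y^2$. We define
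\[
\Lp(\hf,\Ad(\hg))=\fd_\hg^{-2}\mathcal L.
\]
By density this is independent of $\fd_\hf$ and $\fd_\hg$. Choosing $\fd_\hg$ with $\fd_\hg(y)\neq0$ proves (ii).

\emph{Step 4: the power of $p$.} The element $P_2P_6$ divides $\eta_\hf\cG$ in $\cR[1/p]$, and $\eta_\hf$ is a nonzero element of $\cR_0[1/p]$. So the Weierstrass remainder of $\cG$ modulo $P_2P_6$ is zero. Hence $\cG'=\cG/(P_2P_6)$ lies in $\cR$, and
\begin{equation}\label{final}
\eta_\hf\,\cG'=\fd_\hf\,\Lp(\hf)\,\mathcal L.
\end{equation}
Choose $e\geq0$ such that $p^e\eta_\hf/(\fd_\hf\Lp(\hf))$ is integral at the finitely many height one primes of $\cB$ above $p$. This choice does not involve $\hg$. Every height one prime of $\cR$ above $p$ lies over one of them, so $p^e\mathcal L$ is integral there by \eqref{final}. Since $\cR$ is normal and $\mathcal L\in\cR[1/p]$, we get $p^e\mathcal L\in\cR$. This proves (i).
\end{proof}

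\begin{remark}\label{mu}
Step 4 gives $e=0$ if $\eta_\hf$ lies in the congruence ideal of $\hf$ and $\Lp(\hf)$ has $\mu$-invariant zero, in the sense that no height one prime above $p$ contains it. For the relation between Ohta's pairing and the congruence ideal, see \cite{Ma}.
\end{remark}

\section{A factorisation of $p$-adic $L$-functions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{fact}]
Put $\Lp^{\mathrm{bal}}(\hf,\hg,\hg^*)=\fd_\hf^{-1}\fd_\hg^{-2}\cG'$. By Proposition \ref{Garrett} and density, it is independent of $\fd_\hf$, $\fd_\hg$ and $\Phi^\pm$. The factorisation is \eqref{final}.

Given a critical point, choose $\fd_\hf$, $\fd_\hg$ and $\Phi^\pm$ so that $\fd_\hf\fd_\hg\eta_\hf$ does not vanish there. Then \eqref{final} shows that the value of $\Lp^{\mathrm{bal}}(\hf,\hg,\hg^*)$ is $\cA_2\cA_6/(\Omega_x\Omega_y^2)$. This is the modified triple product $L$-value, because the tensor product of the Galois representation of $g_y$ with its dual is $\mathbf 1\oplus\Ad(g_y)$. The last assertion follows from Theorem \ref{thmHY} and density.
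\end{proof}

Suppose now that $\varepsilon_\hf$ is trivial. Then $\kappa_\hf$ is even, and we choose a square root $\kappa_\hf^{1/2}$. The central locus is given by $\sigma=\kappa_\hf^{1/2}$.

\begin{corollary}\label{central}
The restriction of $\fd_\hg^2\Lp(\hf,\Ad(\hg))$ to the central locus lies in $(\cR_\hf\hat\otimes\cR_\hg)[1/p]$. Suppose that $f=f_x$ and $g=g_y$ have level prime to $p$, that $k=2r\leq2\ell-2$, and that $\sigma(z)=z^r$. Then the interpolation formula of Theorem \ref{main} holds at $j=r$ with
\[
\cE(x,y,\sigma)=\Bigl(1-\frac{\beta_f}{p^r}\Bigr)^2\Bigl(1-\frac{\beta_f\beta_g}{\alpha_gp^r}\Bigr)^2\Bigl(1-\frac{\alpha_f\beta_g}{\alpha_gp^r}\Bigr)^2,
\]
whatever the root number of $f$. Here $\alpha_f=\alpha_x(p)$, and similarly for the other roots.

In the setting of \cite{CdVP}, the restriction of $\Lp(\hf,\Ad(\hg))$ to the line $\ell=r+1$ is a nonzero constant times
\[
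\bigl(1-a_p(\hf)/a_p(\hg)^2\bigr)^2\,\Lp^\circ(\hf,\Ad(\hg)),
\]
where $\Lp^\circ(\hf,\Ad(\hg))$ is the function constructed there.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main}(i). For unramified $\theta$ we have $\gamma(\theta)^{-1}=(1-p^{-1}\theta(p)^{-1})/(1-\theta(p))$. Together with $\alpha_f\beta_f=p^{2r-1}$, this gives the Euler factor.

In the setting of \cite{CdVP}, the integer $r$ is odd and $\alpha_g\beta_g=p^r$. So the third factor is $(1-\alpha_f/\alpha_g^2)^2$. The powers of $i$ and $2$ in our formula combine to $(-1)^{(r-1)/2}4^{-r-1}$. The remaining terms agree with the interpolation formula of \cite{CdVP} up to a constant, and the claim follows by density on the line.
\end{proof}

\appendix
\section{Computations from Section \ref{sec4}}

We prove \eqref{local} and the stated properties of $F_q$ and $F_p$.

\subsection*{The primes in $S$}
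Put $\Psi(u)=\int_{\Z_q^\times}\rho_q(b)^{-1}\psi_q(bu)db$. This function is compactly supported and $\Z_q$-periodic, and $\Psi(au)=\rho_q(a)\Psi(u)$ for units $a$. An element $r=\sm{a&b_i\\0&d}_i$ of the stabiliser multiplies the last three rows of $w_0$ on the left by $\diag(a,d,d)$. So a section must satisfy
\[
F(w_0rh)=\rho(a/d)|a/d|\,(\omega_x\omega_y^2)(d)\,F(w_0h).
\]
If $n(u)\kappa=rn(u')$ with $\kappa\in K_q'$, then $a,d$ are units, $u\equiv au'/d\pmod{\Z_q}$, and $\varepsilon_q(\kappa)=(\omega_x\omega_y^2)(d)$. Hence $F_q$ is well defined. Its support is open and compact modulo $P$.

On the support of the integrand of $Z_q$, write $h=n(u)\diag(a,1)\kappa$, with $\diag(a,1)$ in all three factors. The $u$-integral is
\[
\int\Psi(u/a)\psi_q(-u)\,du=\rho_q(a)^{-1}1_{\Z_q^\times}(a).
\]
The factor $\rho_q(a)^{-1}$ cancels the one coming from $F_q$, and the new vectors equal $1$ at units. Thus $Z_q=\vol(K'_q)$.

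\subsection*{The prime $p$}
Put $\omega_1=\omega_x^{-1}$ and $\omega_2=\omega_3=\omega_y^{-1}$. Put also $\mu_1=\beta_x^{-1}\abs^{1-\ell/2}$ and $\mu_2=\mu_3=\beta_y^{-1}\abs^{1-\ell/2}$. The definitions give
\[
\xi=\rho^2\omega_1\omega_2\omega_3\abs^2,\qquad\theta_i=\rho\,\omega_i\mu_i^{-1}\mu_{i'}\mu_{i''},\qquad\theta_0=\theta_1\theta_2\theta_3\xi^{-1}\abs.
\]
For $m=(\diag(\nu/d_i,d_i))_i$, put $a_i=\nu/d_i^2$ and $r_i=\nu/(d_{i'}d_{i''})$. The $r_i$ are coordinates on the diagonal torus modulo the centre, and $a_i=r_{i'}r_{i''}/r_i$. Therefore
\begin{equation}\label{char}
\rho(\nu)|\nu|\,\xi\Bigl(\frac\nu{d_1d_2d_3}\Bigr)\prod_i\omega_i(d_i)\mu_i(a_i)|a_i|^{-1}=\prod_i\theta_i(r_i).
\end{equation}
If $m$ has unit entries, right translation by $m$ multiplies $F_p$ by $\rho(\nu)\xi(\nu^{-2}d_1d_2d_3)\prod_i\theta_i(r_i)$. Since $\mu_i=\omega_i$ on units, \eqref{char} shows that this is $\prod_i\omega_i(d_i)^{-1}$. Also $F_p$ is smooth and $\Psi_0$ is $\Z_p$-periodic. This gives the behaviour under $\Gamma_0(p^n)^3$.

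To compute $Z_p$, write $h=n(u)\,m\,(Jn(b_i))_i$. The measure is
\[
\Bigl(\frac p{p+1}\Bigr)^3|a_1a_2a_3|^{-1}\,du\prod_id^\times r_i\,db_i.
\]
Multiplying out, the last rows of $w_0h$ satisfy
\[
\det C=ud_1d_2d_3,\qquad(C^{-1}D)_{ii}=b_i-a_i/u,\qquad(C^{-1}D)_{i'i''}=-r_i/u.
\]
At a good point, $\theta_1,\theta_2,\theta_3$ are ramified. So $\Psi_1,\Psi_2,\Psi_3$ have compact support in $\Q_p^\times$. The elements $a_i/u$ and $b_i$ therefore stay in a compact set that is independent of $n$. For $n$ large, the functions $W'_n$ are right invariant under $Jn(b_i)J^{-1}$ on that set, and
\[
\check W_p(h)=\psi_p(-u)\prod_i\omega_i(d_i)\mu_i(a_i)1_{p^{-n}\Z_p}(a_i).
\]
Each $b_i$-integral equals $1$. Using \eqref{char} and substituting $r_i=uz_i$, we get
\[
Z_p=\Bigl(\frac p{p+1}\Bigr)^3\int\psi_p(-u)\theta_0(u)\frac{du}{|u|}\ \prod_{i=1}^3\int\Psi_i(-z_i)\theta_i(z_i)\,d^\times z_i.
\]
Here $u$ runs over a large ball, and the value of the integral does not depend on its radius. By \eqref{Tate}, the four integrals equal $\gamma(\theta_i)^{-1}$ for $i=0,1,2,3$.

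\subsection*{The real place}
Write $\tau_i=u_i+\sqrt{-1}\,v_i$, $u=\sum u_i$ and $v=\sum v_i$. The automorphy factor of $w_0$ at $\diag(\tau_1,\tau_2,\tau_3)$ is $\tau_1+\tau_2+\tau_3$. With the hyperbolic measure on $\mathcal H^3$,
\[
Z_\infty=\int(u+iv)^{-\ell}e^{-2\pi iu-2\pi v}(v_1v_2v_3)^{\ell-2}\,du\,dv_1dv_2dv_3=\frac{(-2\pi i)^\ell}{\Gamma(\ell)}\Bigl(\frac{\Gamma(\ell-1)}{(4\pi)^{\ell-1}}\Bigr)^3.
\]
The integral converges absolutely for $\ell\geq2$, and so does its deformation for $\mathrm{Re}(s)\geq0$. Dividing by $c_\ell$ gives the last formula of \eqref{local}.

\begin{thebibliography}{BCPV}
\bibitem[BCPV]{BCPV} K. B\"uy\"ukboduk, D. Casazza, A. Pal, C. de Vera-Piquero, \emph{On the Artin formalism for triple product $p$-adic $L$-functions: Chow--Heegner points vs.\ Heegner points}, arXiv:2409.08645.
\bibitem[CdVP]{CdVP} D. Casazza, C. de Vera-Piquero, \emph{On $p$-adic $L$-functions for $\GL(2)\times\GL(3)$ via pullbacks of Saito--Kurokawa lifts}, J. Number Theory 249 (2023), 131--182.
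\bibitem[Co]{Co} J. Coates, \emph{On $p$-adic $L$-functions attached to motives over $\Q$, II}, Bol. Soc. Brasil. Mat. 20 (1989).
\bibitem[DK]{DK} S. Dasgupta, M. Kakde, \emph{On constant terms of Eisenstein series}, arXiv:2010.00650.
\bibitem[Ga]{Ga} P. Garrett, \emph{Decomposition of Eisenstein series: Rankin triple products}, Ann. of Math. 125 (1987).
\bibitem[GJ]{GJ} S. Gelbart, H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'ENS 11 (1978).
\bibitem[GS]{GS} R. Greenberg, G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).
\bibitem[Hi86]{Hi86} H. Hida, \emph{Galois representations into $\GL_2(\Z_p[[X]])$ attached to ordinary cusp forms}, Invent. Math. 85 (1986).
\bibitem[Hi88]{Hi88} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms, II}, Ann. Inst. Fourier 38 (1988).
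\bibitem[HY]{HY} M.-L. Hsieh, S. Yamana, \emph{Four-variable $p$-adic triple product $L$-functions and the trivial zero conjecture}, arXiv:1906.10474.
\bibitem[Ik]{Ik} T. Ikeda, \emph{On the functional equations of the triple $L$-functions}, J. Math. Kyoto Univ. 29 (1989).
\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro, J. Shalika, \emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).
\bibitem[Ja]{Ja} F. Januszewski, \emph{Non-abelian $p$-adic Rankin--Selberg $L$-functions and non-vanishing of central $L$-values}, arXiv:1708.02616.
\bibitem[Ka]{Ka} M. Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979).
\bibitem[Ki]{Ki} K. Kitagawa, \emph{On standard $p$-adic $L$-functions of families of elliptic cusp forms}, Contemp. Math. 165 (1994).
\bibitem[KR]{KR} S. Kudla, S. Rallis, \emph{A regularized Siegel--Weil formula: the first term identity}, Ann. of Math. 140 (1994).
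\bibitem[LLSS]{LLSS} J.-S. Li, D. Liu, F. Su, B. Sun, \emph{Rankin--Selberg convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal series representations}, arXiv:2109.05272.
\bibitem[LS]{LS} D. Liu, B. Sun, \emph{Relative completed cohomologies and modular symbols}, arXiv:1709.05762.
\bibitem[LW]{LW} D. Loeffler, C. Williams, \emph{$P$-adic $L$-functions for $\GL(3)$}, arXiv:2111.04535.
\bibitem[Ma]{Ma} A. Maksoud, \emph{A canonical generator for congruence ideals of Hida families}, arXiv:2312.16706.
\bibitem[Oh]{Oh} M. Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. 463 (1995).
\bibitem[PSR]{PSR} I. Piatetski-Shapiro, S. Rallis, \emph{Rankin triple $L$ functions}, Compositio Math. 64 (1987).
\bibitem[Sa]{Sa} J. P. Saha, \emph{Purity for families of Galois representations}, Ann. Inst. Fourier 67 (2017).
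\bibitem[Sc]{Sc} C.-G. Schmidt, \emph{Relative modular symbols and $p$-adic Rankin--Selberg convolutions}, Invent. Math. 112 (1993).
\bibitem[Sh82]{Sh82} G. Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. 260 (1982).
\bibitem[Sh97]{Sh97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. Math. 93, 1997.
\bibitem[Su]{Su} B. Sun, \emph{The nonvanishing hypothesis at infinity for Rankin--Selberg convolutions}, J. Amer. Math. Soc. 30 (2017).
\end{thebibliography}

\end{document}
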